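\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\jj}{\mathrm j}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Necessary and sufficient time-scale separation for nonlinear systems on any number of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Singular perturbation theory gives sufficient conditions for a system on several time scales to inherit the stability of its reduced model. We determine when such an argument is valid and how much separation it needs. First, a Lipschitz reduced model stays globally asymptotically stable under all sufficiently fast dynamics if and only if it has a Lyapunov function that satisfies an angle condition. Second, for any number of layers and any interconnection, the angles and coupling constants of the layers obey an exact alternative: either a weighted sum of the layer Lyapunov functions decreases for every system with these constants, or a system with arbitrarily slightly larger couplings has a periodic orbit. The first case yields almost global stability, also for multistable layers. For nested systems a scalar recursion decides the alternative. Third, we find the least ratio of consecutive time constants that guarantees global stability at every depth. The extremal systems multiply the frequency of an oscillation from one layer to the next, and they can need four times the separation of any linear system with the same constants. As an application we give explicit gain conditions for a converter-based power system with line dynamics and cascaded inner loops.
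\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{ayered} control systems are designed one loop at a time, with faster loops treated as ideal and slower ones as frozen. The gap between adjacent loops is usually set by a rule of thumb, such as a factor of ten in power electronics \cite{M22}. This practice raises two questions. For which reduced models is it valid at all, and how large must the gap be?

Existing nonlinear results give sufficient conditions. Asymptotic stability of the reduced and boundary-layer models yields only practical stability in general \cite{TMN03}. Exact stability follows from composite Lyapunov functions under growth and interconnection conditions \cite{K81,SK84}, \cite[Ch.~11]{K02}. Suboti\'c, Gro\ss, Colombino, and D\"orfler \cite{SGCD} extended this method to nested systems on $N$ time scales and to almost global stability. They report a conservatism of about ten per time scale in their application and ask for more general interconnections. Explicit bounds have also been derived from contraction rates and Lipschitz constants \cite{BS15,CBD23}, including a backward recursion for the tracking lags of layered systems \cite{NVTS18}. Further bounds cover feedback optimization \cite{HBHD} and fixed-point iterations \cite{CBSNC26}. These results do not say whether the separation they demand is required by the dynamics or only by the proof. A sharp ratio that is independent of depth is known for scalar linear loops around a chain of integrators, where the problem concerns the coefficients of one polynomial \cite{KV08}. We know of no such result for nonlinear systems.

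This paper answers both questions. Theorem~\ref{th:valid} characterizes the reduced models for which time-scale separation preserves stability of a compact set. Theorem~\ref{th:alt} is a converse theorem for the composite Lyapunov method with arbitrary interconnections, and Theorem~\ref{th:agas} derives almost global stability from it without assuming unique steady-state maps. Theorem~\ref{th:rec} turns the exact condition into a scalar recursion. Theorem~\ref{th:ratio} gives the optimal ratio of time constants for all depths. For a chain of layers with normalized contraction rate $c$, coupling $b$, and steady-state sensitivity $g$, where $bg\ge1$, it is
\[
r^\star=\frac{2bg}{1-\sqrt{1-c^2}} .
\]
Proposition~\ref{pr:lin} shows that linear systems do not reveal this threshold. In the quantitative results, necessity refers to the class of all systems with given constants. An individual member may need less separation.

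Three tools are borrowed. Convexity through direct sums, and counterexamples that move energy between frequencies, come from the necessity proofs of robust control \cite{MT93,S94}. The angle condition is standard for descent methods \cite{AMA05}.

Section~\ref{sec:valid} treats the first question and Section~\ref{sec:theory} the second. Section~\ref{sec:example} evaluates the thresholds, Section~\ref{sec:power} applies them to the power system of \cite{SGCD}, and Section~\ref{sec:concl} concludes. The longer constructions are in the Appendix.

\subsection*{Notation}
Every norm $|\cdot|$ comes from a real inner product $\ip{\cdot}{\cdot}$, which may be chosen separately for each layer, and $\|\cdot\|$ is the induced norm. We identify $\C$ with $\R^2$ and write $\jj=\sqrt{-1}$. The gradient with respect to $x_k$ is $\nabla_k$. A function is proper if its sublevel sets are compact. Differential inequalities for absolutely continuous functions hold almost everywhere.

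\section{Stability with respect to a compact set under fast dynamics}\label{sec:valid}

\begin{definition}{\bf(Global and almost global stability)}
A compact set is globally asymptotically stable if it is Lyapunov stable, uniformly in the initial time, and attracts every solution. It is almost globally asymptotically stable if attraction may fail on a Lebesgue null set of initial states.
\end{definition}

Let $f:\R^n\to\R^n$ be $\ell$-Lipschitz, with a nonempty compact zero set $\mc C$. We attach fast dynamics to the reduced model $\dot x=f(x)$:
\begin{equation}\label{eq:two}
\dot x=f(x)+B(t)y,\qquad \epsilon\dot z=G(x,z),\qquad y=z-\phi(x).
\end{equation}
Here $B$ is measurable with $\|B(t)\|\le b$, the map $\phi$ is $C^1$ with $\|D\phi\|\le g$, and $G$ is locally Lipschitz with $\ip{y}{G}\le-|y|^2$. This covers every slow equation $\dot x=F(x,z)$ with $|F-f|\le b|y|$, since each of its solutions solves \eqref{eq:two} for some $B$. We call \eqref{eq:two} stable if $\{x\in\mc C,\ y=0\}$ is globally asymptotically stable.

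\begin{theorem}{\bf(Validity of time-scale separation)}\label{th:valid}
The following are equivalent.
\begin{enumerate}
\item[(i)] For all $b,g>0$ there is $\epsilon^\star>0$ such that every system \eqref{eq:two} with $\epsilon\le\epsilon^\star$ is stable.
\item[(ii)] For some $b>0$ and some $\epsilon\le1/(12\ell)$, every system \eqref{eq:two} with $\phi(x)=x$ and $G=x-z$ is stable.
\item[(iii)] There are $c\in(0,1]$ and a proper $C^1$ function $V\ge0$ with zero set $\mc C$ such that $\nabla V\ne0$ outside $\mc C$ and
\begin{equation}\label{eq:angle}
\ip{\nabla V}{f}\le-c\,|\nabla V|\,|f| .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Clearly (i) implies (ii).

Assume (iii). Put $U=b|y|$, $a=c/2$, and $1/\epsilon^\star=2(bg+\ell)(1+1/a)$. Along solutions, $\dot U\le-U/\epsilon+bg|\dot x|$ and $\frac{d}{dt}|f|\ge-\ell|\dot x|$. Where $U\ge a|f|$ we have $|\dot x|\le(1+1/a)U$, so both $\dot U$ and $\frac{d}{dt}(U-a|f|)$ are at most $-U/(2\epsilon)$. Hence the region $U\le a|f|$ is forward invariant. Until a solution enters it, $U$ decays exponentially and $x$ travels at most $2\epsilon(1+1/a)U(t_0)$. A solution that never enters is bounded and has $f(x)\to0$, $y\to0$. Inside the region, $\dot V\le-a|\nabla V||f|$, so $x\to\mc C$ and $U\le a|f|\to0$. The same bounds give uniform Lyapunov stability, and (i) holds.

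Assume (ii). Let $\delta=\min\{1/4,b\epsilon/2\}$ and let $x(t)$ solve the differential inclusion
\begin{equation}\label{eq:incl}
|\dot x-f(x)|\le\delta|f(x)|.
\end{equation}
Let $\epsilon\dot z=x-z$, with $y=z-x$ starting at $-\epsilon f(x(0))$. Then $e=y+\epsilon f(x)$ starts at zero and satisfies $\dot e=-e/\epsilon+f-\dot x+\epsilon\frac{d}{dt}f$. Since $|\frac{d}{dt}f|\le2\ell|f|$,
\[
\tfrac{d}{dt}\big(|e|-\tfrac\epsilon2|f|\big)\le-\tfrac1\epsilon|e|+(\delta+3\epsilon\ell)|f|\le-\tfrac1\epsilon\big(|e|-\tfrac\epsilon2|f|\big).
\]
Thus $|e|\le\epsilon|f|/2$ and $|y|\ge\epsilon|f|/2$ at all times. So $|\dot x-f|\le b|y|$, and $(x,z)$ solves \eqref{eq:two} for some admissible $B$. Every solution of \eqref{eq:incl} therefore converges to $\mc C$.

Suppose $\mc C$ were not Lyapunov stable for \eqref{eq:incl}. Then a sequence of finite solution arcs would start ever closer to $\mc C$ and reach a fixed distance from it. Their initial values of $y$ tend to zero, so concatenating their gains $B$ in time would contradict uniform stability in (ii).

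The inclusion \eqref{eq:incl} is continuous and has compact convex values. A compact set that is stable and attracts all solutions of such an inclusion admits a smooth proper $V\ge0$ that vanishes exactly on the set and has $\ip{\nabla V}{\dot x}\le-V$ for all admissible velocities \cite{TP00}. This reads $\ip{\nabla V}{f}+\delta|\nabla V||f|\le-V$, which gives (iii).
\end{IEEEproof}

No convergence rate or quadratic growth of $V$ is involved. The angle between a vector field and the gradient of its Lyapunov function decides whether time-scale separation works. We now show that such angles also fix the amount of separation.

\section{Exact stability theory for systems on multiple time scales}\label{sec:theory}

\subsection{Layers and their Lyapunov functions}
Consider $N$ layers, ordered from slow to fast,
\begin{equation}\label{eq:sys}
\dot x_i=f_i(x_1,\dots,x_N),\qquad x_i\in\R^{n_i},
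\end{equation}
with $f=(f_1,\dots,f_N)$ locally Lipschitz. The \emph{data} $(c,\beta,g)$ consist of numbers $c_i=\cos\theta_i$ with $\theta_i\in[0,\pi/2)$, couplings $\beta_{il}\ge0$ for $l>i$, and sensitivities $g_{ik}\ge0$ for $k<i$. For numbers $\psi_l$ and vectors $\xi_k$ let
\[
u_i(\psi)=\Big(\sum_{l>i}\beta_{il}^2|\psi_l|^2\Big)^{1/2},\qquad w_i(\xi)=\Big(\sum_{k<i}g_{ik}^2|\xi_k|^2\Big)^{1/2}.
\]

\begin{assumption}{\bf(Layer Lyapunov functions)}\label{as}
For each $i$ there are a $C^1$ function $V_i(x_1,\dots,x_i)\ge0$, a continuous function $\psi_i(x)\ge0$, and a reduced vector field $f_i^s(x)$ such that, for all $x$ and $\xi$,
\begin{subequations}
\begin{gather}
|\nabla_iV_i|\le\psi_i,\qquad |f_i^s|\le\psi_i,\qquad \ip{\nabla_iV_i}{f_i^s}\le-c_i\psi_i^2,\label{eq:a}\\
|f_i-f_i^s|\le u_i(\psi),\label{eq:b}\\
\textstyle\sum_{k<i}\ip{\nabla_kV_i}{\xi_k}\le\psi_i\,w_i(\xi).\label{eq:c}
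\end{gather}
\end{subequations}
\end{assumption}

These are norm versions of the interconnection conditions in \cite{SK84,SGCD}. Condition \eqref{eq:a} is a normalized form of \eqref{eq:angle}, and every gradient flow satisfies it with $c_i=1$. Conditions \eqref{eq:b} and \eqref{eq:c} bound the effects of faster and of slower layers.

The main example is the \emph{standard form} $\epsilon_i\dot x_i=F_i(x)$ with $C^1$ steady-state maps $\phi_i(x_1,\dots,x_{i-1})$, where $\phi_1$ is constant. Let $y_i=x_i-\phi_i$ and let $F_i^s$ be $F_i$ evaluated at $y_l=0$ for all $l>i$. If
\begin{equation}\label{eq:std}
\ip{y_i}{F_i^s}\le-c_i|y_i|^2,\qquad |F_i^s|\le|y_i|,\qquad |D\phi_i\,\xi|\le w_i(\xi),
\end{equation}
then \eqref{eq:a} and \eqref{eq:c} hold with $V_i=|y_i|^2/(2\epsilon_i)$, $\psi_i=|y_i|/\epsilon_i$, and $f_i^s=F_i^s/\epsilon_i$. For a contracting layer, $1/\epsilon_i$ is its Lipschitz constant and $c_i/\epsilon_i$ its contraction rate.

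\subsection{A Lyapunov function or a periodic orbit}

\begin{definition}{\bf(Wave)}
A wave for the data $(c,\beta,g)$ is a pair $(\psi,\xi)\in\R^N_{\ge0}\times\C^N$ with $\psi\ne0$ and
\begin{equation}\label{eq:wave}
|\xi_i-e^{\jj\theta_i}\psi_i|\le u_i(\psi),\qquad \re\xi_i\le w_i(\xi)\qquad\text{for all } i.
\end{equation}
\end{definition}

Think of $-\xi_i$ as the velocity of layer $i$, in a frame where its error lies on the positive real axis. The first inequality says that the faster layers can produce this velocity. The second says that the slower layers can move the target away as quickly as the layer approaches it.

\begin{theorem}{\bf(Exact alternative)}\label{th:alt}
\begin{enumerate}
\item[(i)] If the data admit no wave, there are $\mu_1,\dots,\mu_N,\alpha>0$ such that every system satisfying Assumption~\ref{as} obeys
\begin{equation}\label{eq:decr}
\dot\nu\le-\alpha|\psi|^2,\qquad \nu=\textstyle\sum_i\mu_iV_i .
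\end{equation}
\item[(ii)] If the data admit a wave, then for every $\lambda>1$ some linear system in standard form satisfies Assumption~\ref{as} with data $(c,\lambda\beta,\lambda g)$ and has a nonconstant periodic solution.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(i) A \emph{snapshot} consists of $\psi\in\R^N_{\ge0}$ with $|\psi|=1$ and, for each $i$, vectors $q_i,p_i,\xi_i$ in some Euclidean space, such that
\[
|q_i|\le\psi_i,\quad |p_i|\le\psi_i,\quad \ip{q_i}{p_i}\ge c_i\psi_i^2,\quad |\xi_i-p_i|\le u_i(\psi).
\]
Its \emph{drift} $D\in\R^N$ has entries $D_i=\psi_iw_i(\xi)-\ip{q_i}{\xi_i}$. Three vectors fit in $\R^3$, so the set $\mc D$ of drifts is compact and $\mc K=\mc D-\R^N_{\ge0}$ is closed.

The set $\mc K$ is convex. Given two snapshots and $s\in[0,1]$, put $q_i=(\sqrt s\,q_i',\sqrt{1-s}\,q_i'')$, define $p_i,\xi_i$ likewise, and put $\psi_i^2=s\psi_i'^2+(1-s)\psi_i''^2$. All inner products and all $u_i^2$, $w_i^2$ are averaged, so this is a snapshot. By Cauchy--Schwarz, $\psi_iw_i\ge s\psi_i'w_i'+(1-s)\psi_i''w_i''$. Hence $D\ge sD'+(1-s)D''$.

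By Lemma~\ref{le:planar} in the Appendix, a snapshot with $D\ge0$ yields a wave. So $0\notin\mc K$, and some $\mu$ has $\sup_{D\in\mc K}\mu^{\mathsf T}D<0$. This forces $\mu\ge0$. Since $\mc D$ is compact, we may perturb $\mu$ so that all $\mu_i>0$ and $\mu^{\mathsf T}D\le-\alpha<0$ on $\mc D$.

At a state with $\psi\ne0$, dividing $(\psi_i,\nabla_iV_i,-f_i^s,-f_i)$ by $|\psi|$ gives a snapshot, and \eqref{eq:c} gives $\dot V_i\le|\psi|^2D_i$. At a state with $\psi=0$ we have $f=0$. This proves \eqref{eq:decr}.

(ii) Replace $\xi_i$ by its conjugate if $\im\xi_i<0$, and then by $\jj|\xi_i|$ if $\re\xi_i<0$. This preserves \eqref{eq:wave}. In each layer with $u_i>0$, increase $\psi_i$ and $\im\xi_i$ slightly. No $u_l$ or $w_l$ decreases, so we obtain a wave for $(c,\lambda\beta,g)$. Every other layer has $\xi_i=e^{\jj\theta_i}\psi_i$.

If now $\im\xi_i>0$, then $\psi_i>0$ and we put $\epsilon_i=\im\xi_i/\psi_i$. Otherwise $\xi_i=\psi_i\le w_i(\xi)$ and we take $\epsilon_i>0$ small. In both cases $|\xi_i-\jj\epsilon_i\psi_i|\le\lambda w_i(\xi)$, and Lemma~\ref{le:lin} in the Appendix provides the system.
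\end{IEEEproof}

Normalizing $|\psi|=1$ shows that the data admitting a wave form a closed set. Thus there is no wave if and only if, for some $\lambda>1$, no system with data $(c,\lambda\beta,\lambda g)$ has a nonconstant periodic solution. Up to boundary cases, no argument based on these constants can improve on a weighted sum of the $V_i$.

\subsection{Almost global asymptotic stability}
Let $\mc C=\{x: V_i=0\text{ for all }i\}$ and $\mc E=\{x:\psi=0\}$. By \eqref{eq:a}, $c_i\psi_i\le|\nabla_iV_i|$, so $\mc C\subset\mc E$. Every point of $\mc E$ is an equilibrium. Put $\mc U=\mc E\setminus\mc C$.

\begin{theorem}{\bf(Almost global stability)}\label{th:agas}
Let Assumption~\ref{as} hold with data that admit no wave, let $\sum_iV_i$ be proper, and let $\mc C\ne\emptyset$. Then $\mc C$ is Lyapunov stable and every solution converges to $\mc E$. Suppose in addition that
\begin{enumerate}
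\item[(a)] $f$ is $C^1$ and the $V_i$ are $C^2$,
\item[(b)] $\mc U$ is finite or all $V_i$ are real analytic,
\item[(c)] at each point of $\mc U$, some partial Hessian $\nabla_i^2V_i$ has a negative eigenvalue.
\end{enumerate}
Then $\mc C$ is almost globally asymptotically stable.
\end{theorem}
\begin{IEEEproof}
The first claim follows from \eqref{eq:decr} and LaSalle's principle. Both $|f|$ and $|\nabla\nu|$ are bounded by a multiple of $|\psi|$, so for some $\alpha'>0$
\begin{equation}\label{eq:qg}
\ip{\nabla\nu}{f}\le-\alpha'(|\nabla\nu|^2+|f|^2).
\end{equation}
A solution that does not converge to $\mc C$ converges to a point of $\mc U$. For finite $\mc U$ this holds because limit sets are connected. In the analytic case it follows from \eqref{eq:qg} and \cite[Th.~2.2]{AMA05}: a bounded $C^1$ curve converges to a point if an analytic $\nu$ satisfies $\dot\nu\le-\alpha'|\nabla\nu||\dot x|$ along it, with $\dot\nu=0$ only where $\dot x=0$.

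Fix $x^\star\in\mc U$. Let $H^l$ be the Hessian of $V_l$ at $x^\star$ and let $H=\sum_l\mu_lH^l$. We construct $z$ with $\ip{z}{Hz}<0$. Assumption~\ref{as} bounds $|\nabla V_l|$ by a multiple of $|\nabla_lV_l|$, and both vanish at $x^\star$. Hence $(H^lz)_l=0$ implies $H^lz=0$. In particular $\ker H^l_{ll}$, embedded in layer $l$, lies in $\ker H^l$. By symmetry, the range of each block $H^l_{lk}$ lies in that of $H^l_{ll}$. So for any $z_1,\dots,z_{l-1}$ there is $z_l$ with $H^lz=0$. Take $i$ as in (c), set $z_k=0$ for $k<i$, let $z_i$ be a negative direction of $H^i_{ii}$, and choose $z_l$ for $l>i$ so that $H^lz=0$. Then $\ip{z}{Hz}=\mu_i\ip{z_i}{H^i_{ii}z_i}<0$.

Let $A=Df(x^\star)$. Expanding \eqref{eq:qg} at $x^\star$ gives $\ip{Hz}{Az}\le-\alpha'|Hz|^2$ for all $z$. Along $\dot z=Az$, the function $Q=-\ip{z}{Hz}$ thus satisfies $\dot Q\ge2\alpha'|Hz|^2\ge\alpha''Q$ for some $\alpha''>0$. Since $Q$ can start positive, $A$ has an eigenvalue with positive real part.

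By the center-stable manifold theorem \cite[Th.~III.7]{S87}, the orbits of the time-one map that stay in a small neighborhood of $x^\star$ lie in a $C^1$ manifold of positive codimension. Countably many such neighborhoods cover $\mc U$, and preimages of null sets under the flow are null (cf.\ \cite{PP17}). So only a null set of solutions converges to a point of $\mc U$.
\end{IEEEproof}

Unlike \cite[Th.~3, 4]{SGCD}, this result allows saddles in any layer, and it needs no second set of bounds for the linearization.

\subsection{A scalar recursion for the exact condition}
Fix $\sigma,\tau\ge0$ and $\beta_i,g_i>0$. We consider data of the form
\begin{equation}\label{eq:struct}
\begin{aligned}
w_i&=g_iZ_{i-1},& Z_i^2&=|\xi_i|^2+\sigma^2Z_{i-1}^2,& Z_0&=0,\\
u_i&=\beta_i\Psi_{i+1},& \Psi_i^2&=\psi_i^2+\tau^2u_i^2,& u_N&=0 .
\end{aligned}
\end{equation}
For $\tau=0$ the system is \emph{nested} as in \cite{SGCD}: among the faster layers, only the next one acts on layer $i$. For $\tau>0$ all of them do. For $\sigma=1$, $g_i$ bounds the sensitivity to all slower states in the Euclidean norm. We call the case $\sigma=\tau=0$ a \emph{chain}.

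For $0\le\delta<c_i$, let $T_i(\delta)$ be the maximum of $\big(\psi^2+\tau^2\delta^2(|\xi|^2+\sigma^2)\big)^{1/2}$ over $\psi\ge0$ and $\xi\in\C$ subject to
\begin{equation}\label{eq:feas}
|\xi-e^{\jj\theta_i}\psi|^2\le\delta^2(|\xi|^2+\sigma^2),\qquad \re\xi\le g_i .
\end{equation}
With $h=1-\delta^2$, the first constraint describes a disc in $\xi$ with center $e^{\jj\theta_i}\psi/h$ and radius $\delta\sqrt{\psi^2+h\sigma^2}/h$. So $\psi$ is feasible exactly when $c_i\psi-\delta\sqrt{\psi^2+h\sigma^2}\le g_ih$. The left side increases to infinity with $\psi$, so the feasible set is compact. The function $T_i$ is nondecreasing. For $\tau=0$, solving for the largest $\psi$ gives
\begin{equation}\label{eq:T}
T_i(\delta)=\frac{c_ig_ih+\delta\sqrt{g_i^2h^2+\sigma^2h(c_i^2-\delta^2)}}{c_i^2-\delta^2},
\quad\text{attained at}\quad \xi=g_i+\jj\,\frac{T_i(\delta)\sin\theta_i}{h}.
\end{equation}
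This equals $g_i(1-\delta^2)/(c_i-\delta)$ if $\sigma=0$, and $g_i+\delta\sqrt{g_i^2+\sigma^2}$ if $c_i=1$.

\begin{condition}{\bf(Separation condition)}\label{co:sep}
The recursion $\delta_N=0$, $\delta_{i-1}=\beta_{i-1}T_i(\delta_i)$ satisfies $\delta_i<c_i$ for $i=N,\dots,1$.
\end{condition}

The number $\delta_i$ is the largest disturbance that the faster layers can sustain on layer $i$, per unit speed of the first $i$ layers.

\begin{theorem}{\bf(Exact recursion)}\label{th:rec}
The data \eqref{eq:struct} admit no wave if and only if Condition~\ref{co:sep} holds.
\end{theorem}
\begin{IEEEproof}
Let Condition~\ref{co:sep} hold and let $(\psi,\xi)$ satisfy \eqref{eq:wave}. We show $u_i\le\delta_iZ_i$ by downward induction. This holds for $i=N$. Suppose it holds for $i$. If $Z_{i-1}>0$, then $(\psi_i,\xi_i)/Z_{i-1}$ satisfies \eqref{eq:feas}, so $\Psi_i\le T_i(\delta_i)Z_{i-1}$. If $Z_{i-1}=0$, then $\re\xi_i\le0$. The angle between $\xi_i$ and $e^{\jj\theta_i}$ is then at least $\pi/2-\theta_i$, so
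\[
c_i|\xi_i|\le|\xi_i-e^{\jj\theta_i}\psi_i|\le\delta_i|\xi_i| ,
\]
and $\xi_i=\psi_i=\Psi_i=0$. In both cases $u_{i-1}\le\delta_{i-1}Z_{i-1}$. Starting from $Z_0=0$, the second case now gives $\psi=0$.

Conversely, let $m$ be the largest index with $\delta_m\ge c_m$. Set $\psi_i=\xi_i=0$ for $i<m$, and set $\xi_m=\jj$, $\psi_m=\sin\theta_m$. For $i>m$ let $(\psi_i,\xi_i)$ be $Z_{i-1}$ times a maximizer for $T_i(\delta_i)$. Downward induction gives $u_i=\delta_iZ_i$ for $i\ge m$, so \eqref{eq:wave} holds for $i>m$. It is trivial for $i<m$. For $i=m$ it holds because $|\jj-e^{\jj\theta_m}\sin\theta_m|=c_m\le\delta_m=u_m$. Finally, $u_m>0$ gives $\psi\ne0$.
\end{IEEEproof}

\subsection{The optimal ratio of time constants}
In Theorem~\ref{th:alt}(ii) the time constants of the counterexample were free. In singular perturbation theory they are prescribed. Fix $c=\cos\theta\in(0,1]$, $b,g>0$, and $\sigma\ge0$. Let $\Sigma(r)$ be the class of nested systems in standard form, of any depth and any dimensions, that satisfy \eqref{eq:std} with $c_i=c$ and $w_i=gZ_{i-1}$, together with
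\[
|F_i-F_i^s|\le b|y_{i+1}|,\qquad \epsilon_i\ge r\,\epsilon_{i+1}\qquad(i<N).
\]
They satisfy Assumption~\ref{as} with $\tau=0$ and $\beta_i=b/r$. With $T$ from \eqref{eq:T}, define
\[
r^\star=b\inf_{0<\delta<c}T(\delta)/\delta .
\]

\begin{theorem}{\bf(Optimal separation at every depth)}\label{th:ratio}
\begin{enumerate}
\item[(i)] Every system in $\Sigma(r^\star)$ is globally exponentially stable.
\item[(ii)] If $bg\ge1$ and $r<r^\star$, then $\Sigma(r)$ contains a $C^\infty$ system with a nonconstant periodic solution.
\item[(iii)] For $\sigma=0$, $r^\star=2bg/(1-\sin\theta)$. For $c=1$, $r^\star=b\big(g+\sqrt{g^2+\sigma^2}\big)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(i) $T$ is continuous and $T(0)=g/c$. It is strictly increasing, because raising $\delta$ leaves slack in the first constraint of \eqref{eq:feas} at the maximizer. It tends to infinity at $c$ if $c<1$, and it is affine if $c=1$. So $bT(\delta^\star)=r^\star\delta^\star$ for some $\delta^\star\in(0,c]$. If $\delta_i<\delta^\star$, then $\delta_{i-1}=bT(\delta_i)/r^\star<\delta^\star$. Thus Condition~\ref{co:sep} holds, and so does \eqref{eq:decr}. Both $\nu$ and $|\psi|^2$ are positive definite quadratic forms in $y$, and $x\mapsto y$ is bi-Lipschitz. This proves (i).

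(ii) The construction is given in the Appendix.

(iii) For $c=1$ the infimum is approached as $\delta\to1$. For $\sigma=0$ use the identity
\[
(1-\sin\theta)(1-\delta^2)-2\delta(c-\delta)=\big(\delta\sqrt{1+\sin\theta}-\sqrt{1-\sin\theta}\big)^2,
\]
whose right side vanishes at $\delta=c/(1+\sin\theta)$.
\end{IEEEproof}

For $c<1$, the steady-state maps in the counterexample multiply frequencies, so each layer is driven near its own resonance. A linear mode has one frequency and cannot do this.

\begin{proposition}{\bf(Linear systems need less)}\label{pr:lin}
Let $\sigma=0$, $bg\ge1$, and $c<1/5$. Every linear system in $\Sigma(r)$ is asymptotically stable if $r\ge bg/(c^2(1-5c))$.
\end{proposition}

The proof is in the Appendix. Since $r^\star=2bg(1+\sin\theta)/c^2$, the quotient of the two bounds tends to four as $c\to0$. A tuning rule that is correct for all linear layers with given constants can therefore fail for nonlinear ones.

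\begin{remark}{\bf(All-to-all interconnections)}
Suppose only that $|F_i-F_i^s|\le b\,|(y_{i+1},\dots,y_N)|$. This is \eqref{eq:struct} with $\beta_i=b/r$ and $\tau=1/b$. For any $\delta\in(0,c)$, the ratio $r=bT(\delta)/\delta$ keeps all $\delta_i\le\delta$. So a ratio independent of depth exists here as well.
\end{remark}

\section{Illustrative numerical example}\label{sec:example}
For $N=2$, Condition~\ref{co:sep} reads $\beta_1g_2<c_1c_2$. With the same constants, the classical method \cite{SK84} gives $\beta_1g_2<c_1c_2/(1+c_1)$, and the discrete-time bound of \cite{CBSNC26} has the same form. The factor $1+c_1$ was removed for slow gradient flows in \cite{HBHD}.

For larger depth, take a chain with $bg=1$. After diagonal scaling, the matrix $M$ of \cite{SGCD} is tridiagonal. Its off-diagonal entries are $-r^{-1/2}$, and its diagonal entries after the first are $c-1/r$. It is positive definite for all $N$ exactly when $c-1/r\ge2r^{-1/2}$. The required ratios compare as follows.
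\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $c=1$ & $c=0.8$ & $c=0.6$ & $c\to0$\\
\midrule
Condition~\ref{co:sep}, $N=2$ & $1$ & $1.56$ & $2.78$ & $1/c^2$\\
Optimal ratio $r^\star$, all $N$ & $2$ & $5$ & $10$ & $\sim4/c^2$\\
Condition 1 of \cite{SGCD}, all $N$ & $5.83$ & $8.57$ & $14.25$ & $\sim4/c^2$\\
\bottomrule
\end{tabular}
\end{center}
Gradient layers need exactly a factor of two, and the customary factor of ten is exact for $c=0.6$. For lightly damped layers the bound of \cite{SGCD} looks four times too large when tested on linear systems, yet Theorem~\ref{th:ratio} shows that it is asymptotically optimal.

\section{Multi-converter power system}\label{sec:power}
We use the closed loop of \cite{SGCD} in complex notation. It consists of dispatchable virtual oscillator control (dVOC), lines with a common inductance-to-resistance ratio $\rho$, and cascaded PI loops:
\begin{equation}\label{eq:power}
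\begin{aligned}
\dot{\hat v}&=\eta\big(K\hat v-e^{\jj\kappa}i_o+\eta_a\Phi(\hat v)\hat v\big),&
\rho\,\dot i_t&=-(1+\jj\omega_0\rho)i_t+R_T^{-1}\mc B^{\mathsf T}v,\\
c_f\dot v&=-Y_fv-i_o+i_f,& \dot\zeta_v&=v-\hat v,\\
\ell_f\dot i_f&=-K_{p,f}(i_f-i_f^r)-K_{i,f}\zeta_f,& \dot\zeta_f&=i_f-i_f^r .
\end{aligned}
\end{equation}
Here $\mc B$ is the incidence matrix, $R_T$ the diagonal resistance matrix, $i_o=\mc Bi_t$, $\tan\kappa=\omega_0\rho$, and
\[
\Phi=\operatorname{diag}(1-|\hat v_k|^2/v_k^{\star2}),\qquad i_f^r=Y_fv+i_o-K_{p,v}(v-\hat v)-K_{i,v}\zeta_v .
\]
The diagonal matrix $K$ encodes the power set-points, and $L=\cos\kappa\,\mc BR_T^{-1}\mc B^{\mathsf T}$ is the network Laplacian. The set-points are consistent: $(L-K)v^\circ=0$ for some $v^\circ$ with $|v_k^\circ|=v_k^\star$. We take identical filters and positive inner gains, with both PI loops overdamped:
\[
\omega_v=\frac{K_{p,v}}{c_f},\quad \Delta_v=\sqrt{\omega_v^2-\frac{4K_{i,v}}{c_f}}>0,\qquad
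\omega_f=\frac{K_{p,f}}{\ell_f},\quad \Delta_f=\sqrt{\omega_f^2-\frac{4K_{i,f}}{\ell_f}}>0 .
\]
Let $T$ be given by \eqref{eq:T} with $c_i=\cos\kappa$ and $g_i=\sigma=1$, and put
\[
g_4^2=1+\|L\|^2/K_{p,v}^2+(1+\omega_v^2/\Delta_v^2)(1+|Y_f|/K_{p,v})^2 .
\]

\begin{condition}{\bf(Loading and gains)}\label{co:power}
Some Hermitian $W\succeq0$ has kernel $\C v^\circ$, smallest positive eigenvalue $\lambda_W>\eta_a$, and $\varsigma:=\|L-K-W\|/(\lambda_W-\eta_a)<1$. Moreover,
\[
\delta_3:=\frac{2\omega_vg_4}{\Delta_f}<1,\qquad
\delta_2:=\frac{2(1+\sqrt2\,\delta_3)}{\Delta_v\rho\cos\kappa}<\cos\kappa,\qquad
\eta\|L\|\rho\cos\kappa\;T(\delta_2)<\frac{1-\varsigma}{1+\varsigma}.
\]
\end{condition}

\begin{theorem}{\bf(Almost global stability of the operating point)}\label{th:power}
Under Condition~\ref{co:power}, the equilibria of \eqref{eq:power} with $v=\hat v=e^{\jj\vartheta}v^\circ$, $\vartheta\in\R$, form an almost globally asymptotically stable set.
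\end{theorem}

The proof is in the Appendix. For this particular system the condition is only sufficient. Unlike Conditions 5 and 6 of \cite{SGCD}, it puts no lower bound on the integral gains. At zero power flow one may take $W=L$, so $\varsigma=0$. With fast inner loops the dVOC gain then needs only $\eta\rho\|L\|<1$. The corresponding bound in Condition 4 of \cite{SGCD} tends to zero with the algebraic connectivity of the network.

\section{Conclusion and outlook}\label{sec:concl}
Time-scale separation preserves global stability exactly when the reduced model satisfies an angle condition. Given the angles and couplings of the layers, weighted sums of Lyapunov functions are optimal. For nested systems they give a best possible ratio of time constants that does not depend on depth. The exact thresholds for non-Euclidean norms and for sampled layers remain open. So does the analogue of Theorem~\ref{th:ratio}(ii) for all-to-all interconnections.

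\appendix[Proofs and technical lemmas]

\begin{lemma}{\bf(Planar reduction)}\label{le:planar}
If a snapshot has drift $D\ge0$, then the data admit a wave.
\end{lemma}
\begin{IEEEproof}
It suffices to find $\xi_i'\in\C$ with $|\xi_i'|\ge|\xi_i|$, $|\xi_i'-e^{\jj\theta_i}\psi_i|\le u_i(\psi)$, and $\re\xi_i'\le w_i(\xi)$, because then $w_i(\xi')\ge w_i(\xi)$. We drop the index $i$. If $\psi=0$, take $\xi'=\jj|\xi|$.

Otherwise let $d=\xi-p$. Add components in two new orthogonal directions to $q$ and $p$ so that $|q|=|p|=\psi$. This changes no inner product between different members of $\{q,p,d\}$ and does not decrease $|p+d|$. Let $\vartheta$ and $\gamma$ be the angles from $q$ to $p$ and from $q$ to $d$, giving $d$ any direction if it vanishes. Then $\vartheta\le\theta$. Put $\gamma'=\max\{\gamma,\theta\}$ and $\xi'=\psi e^{\jj\theta}+|d|e^{\jj\gamma'}$. Then
\[
\re\xi'\le\psi\cos\vartheta+|d|\cos\gamma=\ip{q}{\xi}/\psi\le w .
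\]
Also $0\le\gamma'-\theta\le|\gamma-\vartheta|$, which is at most the angle between $p$ and $d$. Hence $|\xi'|\ge|p+d|\ge|\xi|$.
\end{IEEEproof}

\begin{lemma}{\bf(Linear realization)}\label{le:lin}
Let $0\ne\psi\in\R^N_{\ge0}$, $\xi\in\C^N$, and $\epsilon_i>0$ satisfy
\begin{equation}\label{eq:real}
|\xi_i-e^{\jj\theta_i}\psi_i|\le u_i(\psi),\qquad |\xi_i-\jj\epsilon_i\psi_i|\le w_i(\xi).
\end{equation}
Then some linear system in standard form with time constants $\epsilon_i$ satisfies \eqref{eq:std} and Assumption~\ref{as} and has a nonconstant periodic solution.
\end{lemma}
\begin{IEEEproof}
With $0/0=0$, put
\[
G_{ik}=(\xi_i-\jj\epsilon_i\psi_i)\frac{g_{ik}^2\bar\xi_k}{w_i(\xi)^2},\qquad
B_{il}=(e^{\jj\theta_i}\psi_i-\xi_i)\frac{\beta_{il}^2\psi_l}{u_i(\psi)^2}.
\]
For $x_i\in\C$ let $\phi_i=\sum_{k<i}G_{ik}x_k$ and $\dot x_i=-e^{\jj\theta_i}y_i/\epsilon_i+\sum_{l>i}B_{il}y_l/\epsilon_l$. The required bounds follow from \eqref{eq:real} and Cauchy--Schwarz. The curve $x_i=-\jj\xi_ie^{-\jj t}$ has $y_i=\epsilon_i\psi_ie^{-\jj t}$, and both sides of the differential equation equal $-\xi_ie^{-\jj t}$.
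\end{IEEEproof}

\medskip\noindent\emph{Proof of Theorem~\ref{th:ratio}(ii) for $c<1$:}
$T$ is nondecreasing in $\sigma$, so $r^\star\ge2bg/(1-\sin\theta)>2$. The classes $\Sigma(r)$ shrink as $r$ grows, so we may assume $2<r<r^\star$. Put $\epsilon_i=r^{-i}$ and $\beta=b/r$.

\emph{Step 1: a slowly varying wave.} On $[0,c)$ we have $\beta T(\delta)-\delta\ge(1-r/r^\star)\beta T(0)>0$. Let $\delta_i=c(N-i)/(N-1)$ and $h_i=1-\delta_i^2$. For large $N$, $\delta_i\le\beta T(\delta_{i+1})$. Define recursively
\[
\psi_1=\sin\theta,\qquad \psi_i=T(\delta_i)Z_{i-1}\ \ (i\ge2),\qquad \xi_i=gZ_{i-1}+\jj\psi_i\sin\theta/h_i .
\]
Then $\xi_1=\jj$. By direct computation for $i=1$, and by \eqref{eq:T} for $i\ge2$, we have $|\xi_i-e^{\jj\theta}\psi_i|=\delta_iZ_i$. This vanishes for $i=N$ and is at most $\beta\psi_{i+1}$ for $i<N$.

Put $\omega_i=\im\xi_i/(\epsilon_i\psi_i)=r^i\sin\theta/h_i$. Since $h_i\ge\sin^2\theta$ and $|h_{i+1}-h_i|\le2/(N-1)$, we can fix $N$ so large that also $\omega_{i+1}\ge2\omega_i$ for all $i$.

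\emph{Step 2: the orbit.} Let $\Omega_i$ be $\omega_1$ times a power of two, with $\Omega_i\le\omega_i<2\Omega_i$. Then $\Omega_{i+1}\ge2\Omega_i$. Choose a real unit vector $(e_{i1},e_{i2})$ with $\Omega_i^2(e_{i1}^2+4e_{i2}^2)=\omega_i^2$, taking $(1,0)$ for $i=1$. Define curves in $\C^2\cong\R^4$ by
\[
a_i(t)=\big(e_{i1}e^{\jj\Omega_it},\,e_{i2}e^{2\jj\Omega_it}\big),\qquad a_i^\perp(t)=\dot a_i(t)/\omega_i .
\]
They are orthonormal at each time. Let $\tilde\phi_i$ be the primitive of $-gZ_{i-1}a_i$ with zero mean, and let $\tilde x_i=\tilde\phi_i+\epsilon_i\psi_ia_i$. Then
\[
\dot{\tilde x}_i=-(\re\xi_i)\,a_i+(\im\xi_i)\,a_i^\perp,\qquad |\dot{\tilde x}_i|=|\xi_i| .
\]
Each complex coordinate of $\tilde x_i$ rotates uniformly about zero, with frequency $\Omega_i$ or $2\Omega_i$. All curves have period $2\pi/\omega_1$.

\emph{Step 3: the steady-state maps.} Given $R>0$, choose a smooth $\chi$ that vanishes near zero and has $0\le\chi(s)\le s$, $|\chi'|\le2$, and $\chi(R)=R$. For an integer $n\ge2$ put $P_n(z)=\chi(|z|)(z/|z|)^n/n$, and let $P_1(z)=z$. These maps are smooth and $1$-Lipschitz on $\C$. They send uniform motion on the circle of radius $R$ to uniform circular motion with the same speed and $n$ times the frequency.

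Fix $i\ge2$ and $m\in\{1,2\}$. The frequency $m\Omega_i$ is an integer multiple of every frequency in the slower layers. Apply a suitable $P_n$ to each coordinate of $x_1,\dots,x_{i-1}$ that is nonzero on the orbit, and multiply those from layer $k$ by $\sigma^{i-1-k}$. The resulting vector-valued map $\Pi$ satisfies $|D\Pi\,z|\le Z_{i-1}(z)$ for all $z$. Along $\tilde x$ it rotates with frequency $m\Omega_i$ and speed $Z_{i-1}$.

The $m$-th coordinate of $\tilde\phi_i$ rotates with the same frequency and speed $g|e_{im}|Z_{i-1}$. So it equals $\Lambda\Pi(\tilde x)$ for a complex linear functional $\Lambda$ of norm $g|e_{im}|$. Let $\Lambda\Pi$ be the $m$-th coordinate of $\phi_i$. Then $\phi_i(\tilde x)=\tilde\phi_i$ and $|D\phi_i\,z|\le gZ_{i-1}(z)$. Put $\phi_1=0$.

\emph{Step 4: the vector fields.} Let $d_i=\dot{\tilde x}_i-\psi_i(-c\,a_i+\sin\theta\,a_i^\perp)$, so that $|d_i|=|\xi_i-e^{\jj\theta}\psi_i|$. Define real $4\times4$ matrices
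\[
J_i=a_i^\perp a_i^{\mathsf T}-a_i(a_i^\perp)^{\mathsf T},\qquad B_i=r\,d_i\,a_{i+1}^{\mathsf T}/\psi_{i+1}\quad(i<N).
\]
Each $J_i$ is skew-symmetric with $\|J_i\|=1$, and $\|B_i\|\le r\beta=b$. The phase of the first coordinate $x_{11}$ of $\tilde x_1$ determines $t$ modulo the period. We regard $J_i$ and $B_i$ as functions of this phase. We multiply them by a smooth $[0,1]$-valued function of $|x_{11}|$ that vanishes near zero and equals one on the orbit. This gives smooth matrices $J_i(x_1)$ and $B_i(x_1)$. Set
\[
F_i=\big(-cI+\sin\theta\,J_i(x_1)\big)y_i+B_i(x_1)y_{i+1},
\]
without the last term for $i=N$. The first term is $F_i^s$, and it satisfies \eqref{eq:std}. So the system lies in $\Sigma(r)$. On the orbit $y_i=\epsilon_i\psi_ia_i$, and hence $F_i(\tilde x)=\epsilon_i\dot{\tilde x}_i$. Thus $\tilde x$ is a periodic solution.\hfill\IEEEQED

\medskip\noindent\emph{Proof of Theorem~\ref{th:ratio}(ii) for $c=1$:}
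We may assume $1<r<r^\star$. Put $\beta=b/r$. Choose $\hat g\in(0,g)$ so that $\hat T(\delta)=\hat g+\delta\sqrt{\hat g^2+\sigma^2}$ has $\beta\hat T(1)>1$. Since $\hat T$ is affine, there is an integer $n$ with $\beta\hat T(\delta)\ge\delta+1/n$ on $[0,1]$. Let $\epsilon_i=nr^{1-i}$, and take $N\ge n+2$ so large that $\epsilon_{N-n}\hat T(1)\le g-\hat g$.

Put $\xi_1=\jj$ and $\psi_1=1/n$. For $i\ge2$ put $\delta_i=\min\{1,(N-i)/n\}$, $\psi_i=\hat T(\delta_i)Z_{i-1}$, and
\[
\xi_i=\hat gZ_{i-1}+\jj\epsilon_i\psi_i\quad(i\le N-n),\qquad \xi_i=\hat gZ_{i-1}\quad(i>N-n).
\]
The second inequality of \eqref{eq:real} holds in every layer. For the first, $|\xi_1-\psi_1|\le1+1/n\le\beta\psi_2$. For $i\ge2$, both formulas give $|\xi_i-\psi_i|=\delta_iZ_i$. This vanishes for $i=N$ and is at most $\beta\hat T(\delta_{i+1})Z_i=\beta\psi_{i+1}$ otherwise. Lemma~\ref{le:lin} gives the required member of $\Sigma(r)$.\hfill\IEEEQED

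\medskip\noindent\emph{Proof of Proposition~\ref{pr:lin}:}
A linear member has $F_i=A_iy_i+B_iy_{i+1}$. Scaling all $B_i$ to zero stays in $\Sigma(r)$ and ends at a stable block triangular system. It therefore suffices to exclude an eigenvalue $\jj\Omega$ with $\Omega\ge0$. For a corresponding eigenvector $x$, put
\[
\psi_i=|y_i|/\epsilon_i,\qquad X_i=\Omega|x_i|,\qquad w_i=gX_{i-1},\qquad u_i=(b/r)\psi_{i+1},
\]
with $w_1=u_N=0$. Taking the inner product of the eigenvalue equation with $y_i$, and using the triangle inequality, gives
\[
c\psi_i\le u_i+w_i,\qquad |X_i-\Omega\epsilon_i\psi_i|\le w_i,\qquad X_i\le\psi_i+u_i .
\]
Let $\gamma=bg/r\le c^2(1-5c)$ and $\delta=\gamma(1+c)/(c(1-c))\le c$. Let $m$ be the last index with $\Omega\epsilon_m\ge c$, or $m=1$ if there is none. Since $r\ge c^{-2}$, we have $\Omega\epsilon_i\ge1/c$ for $i<m$.

We claim $u_i\le\delta X_i$ for $i\ge m$. This holds for $i=N$. If it holds for some $i>m$, then $c\psi_i\le c(w_i+c\psi_i)+w_i$. So $\psi_i\le(1+c)w_i/(c(1-c))$, which is the claim for $i-1$.

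We also claim $w_i\le2\gamma\psi_i$ for $i\le m$. This holds for $i=1$. If it holds for some $i<m$, then $\psi_i/c\le X_i+w_i\le(1+2\gamma)\psi_i+u_i$. So $\psi_i\le u_i$ and $X_i\le2u_i$, which is the claim for $i+1$.

At $i=m$ we get $u_m\le\delta\psi_m/(1-c)$, and therefore
\[
c\psi_m\le c\Big(\frac{(1-5c)(1+c)}{(1-c)^2}+2c\Big)\psi_m .
\]
The bracket is less than one, so $\psi_m=0$. For $i\ge m$ the bound $u_i\le\delta\psi_i/(1-c)$ gives $\psi_{i+1}=0$ successively. For $i<m$ the bound $\psi_i\le u_i$ gives $\psi_i=0$. Hence $x=0$, a contradiction.\hfill\IEEEQED

\medskip\noindent\emph{Proof of Theorem~\ref{th:power}:}
We verify Assumption~\ref{as} with $\sigma=1$ and $\tau=0$ for
\[
x_1=\hat v,\qquad x_2=e^{\jj\kappa}i_o/\|L\|\in\operatorname{range}\mc B,\qquad x_3=(v,\zeta_v),\qquad x_4=(i_f,\zeta_f)/K_{p,v}.
\]

\emph{Reference model.} Let $P$ be the orthogonal projection onto $(\C v^\circ)^\perp$, and let
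\[
E=\tfrac12\ip{\hat v}{W\hat v}+\tfrac{\eta_a}{4}\sum\nolimits_k(v_k^{\star2}-|\hat v_k|^2)^2/v_k^{\star2},\qquad \nabla E=W\hat v-\eta_a\Phi(\hat v)\hat v .
\]
The map $\hat v\mapsto\hat v-\Phi(\hat v)\hat v$ is the gradient of a convex function and preserves $\C v^\circ$. So its inner product with $P\hat v$ is nonnegative (cf.\ \cite{GCBD}), and $|\nabla E|\ge(\lambda_W-\eta_a)|P\hat v|$. For $f_1^s=\eta((K-L)\hat v+\eta_a\Phi\hat v)$ this gives $|f_1^s+\eta\nabla E|\le\varsigma\eta|\nabla E|$. Thus \eqref{eq:a} holds with $V_1=(1+\varsigma)\eta E$, $\psi_1=|\nabla V_1|$, and $c_1=(1-\varsigma)/(1+\varsigma)$. The critical points of $E$ are its zeros $e^{\jj\vartheta}v^\circ$ and the origin. At the origin the Hessian $W-\eta_aI$ has a negative eigenvalue.

\emph{Lines.} With $\epsilon_2=\rho\cos\kappa$ we have $\epsilon_2\dot x_2=-e^{\jj\kappa}(x_2-Lv/\|L\|)$. So \eqref{eq:std} holds with $\phi_2=L\hat v/\|L\|$, $c_2=\cos\kappa$, and $g_2=1$. Since $|f_1-f_1^s|=\eta\|L\||y_2|$, we get $\beta_1=\eta\|L\|\epsilon_2$.

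\emph{PI loops.} The steady-state maps are $\phi_3=(\hat v,0)$ and $\phi_4=(i_f^r/K_{p,v},0)$. In terms of its error $y=(e,\zeta)$, each reduced field is $Ay=(-\omega e-k\zeta,\,e)$, where $\Delta^2=\omega^2-4k$. Use the norm
\[
|y|^2=|e+\omega\zeta/2|^2+\Delta^2|\zeta|^2/4=\tfrac12\sum\nolimits_\pm|e+(\omega\pm\Delta)\zeta/2|^2 .
\]
The last two coordinates diagonalize $A$, so $A$ is self-adjoint and negative definite. Take $V=-\frac12\ip{y}{Ay}$ and $\psi=|Ay|$, which gives $c_3=c_4=1$. Condition \eqref{eq:c} then holds whenever $g_i\ge\|D\phi_i\|$.

Since $e$ is the second entry of $Ay$, we have $|e|\le2\psi/\Delta$. The bounds $|f_2-f_2^s|\le|e_3|/\epsilon_2$ and $|f_3-f_3^s|=\omega_v|e_4|$ give $\beta_2=2/(\Delta_v\epsilon_2)$ and $\beta_3=2\omega_v/\Delta_f$. As $|(e,0)|=|e|$, we have $g_3=1$. Both $|v|$ and $|v+K_{i,v}\zeta_v/K_{p,v}|$ are at most $(1+\omega_v^2/\Delta_v^2)^{1/2}|x_3|$, so $\|D\phi_4\|\le g_4$.

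With these constants, the gain inequalities in Condition~\ref{co:power} are Condition~\ref{co:sep}. Theorems~\ref{th:rec} and~\ref{th:agas} give the claim for $(x_1,\dots,x_4)$. The deviation of $i_t$ from its steady-state value for $v$ obeys a stable linear equation driven by $\dot v$, so stability and convergence extend to $i_t$. The exceptional set stays null because $i_t\mapsto x_2$ is linear and onto.\hfill\IEEEQED

\end{document}
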